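# Density correlations at arbitrary disorder strength: Master equation, diffusion pole and Einstein relation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the low-frequency electron-hole correlation function of the Anderson model in any dimension and at any strength of a continuously distributed random potential. We prove that the frequency derivative of the diffusion function is given asymptotically by the sample-to-sample variance of the local propagator. This relation holds at almost every energy, whatever the spectral type, and uniformly in momentum. At almost every energy of the absolutely continuous spectrum we prove that the propagator obeys a Markovian master equation, and that every hydrodynamic limit of the correlation function is a positive superposition of relaxation poles. Neither result uses a small parameter or an assumption about transport. We deduce necessary and sufficient conditions for a diffusion pole obeying the Einstein relation. Under standard scaling assumptions we also find that center-of-mass motion makes up exactly one sixth of the mean-square displacement at the three-dimensional mobility edge.

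## I. Introduction

Slow density fluctuations of electrons in a random potential are usually described by a diffusion pole, with a diffusion constant tied to the conductivity by the Einstein relation. This description underlies the self-consistent theory of Anderson localization [1]. It is established perturbatively for weak scattering, but it is applied all the way to the localization transition.

Janiš, Kolorenč and Špička [2] asked how much of it follows from exact relations. Using Ward identities, they connected the density response with the conductivity, introduced a diffusion function $D(q,\omega)$, and obtained a dynamical Einstein relation. They then identified the constant in the diffusion pole with the Einstein constant. Later work examined the compatibility of these identities with diagrammatic approximations [3].

Conservation laws, however, leave $D(q,\omega)$ undetermined. A diffusion pole requires this function to become independent of frequency in the region $\omega\sim q^2\to0$. This property, together with commutativity of the two limits, was not proved in Ref. [2]. At the mobility edge $D$ is expected to depend nontrivially on both variables [4].

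Rigorous results on the metallic side have required weak disorder. Diffusion was first derived on time scales that grow as the disorder vanishes [5]. Recent preprints report absolutely continuous spectrum at fixed weak disorder for $d\ge3$ and pure point spectrum for $d=2$ [6]. Building on the former, Gao [7] proposed a proof of the diffusion pole and the Einstein relation for $d=3$, weak box disorder, and an interval near the band edge. That work is the closest to ours. Its Proposition 3 contains a flow equation with a weighted fluctuation term, analogous to Eq. (7) below. It rests on four quantitative estimates on the Green function, whose verification is proposed for that weak-disorder interval.

Our aim is to find what holds without such estimates. First, we prove a flow equation for the diffusion function at arbitrary disorder strength and for every spectral type. Second, we derive a master equation and the analytic form of the correlation function in the whole metallic phase. Third, we determine exactly when the conclusion of Ref. [2] is valid. Our tool is the variation of a single site energy, an idea familiar from the work of Wegner, Simon and Wolff, and Jakšić and Last [8].

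Section II fixes the notation and states the main results. They are proved in Secs. III and IV. Section V treats the diffusion pole and Sec. VI the mobility edge. Two properties of extended states are proved in the Appendices.

## II. Response functions and the local propagator

We consider the Hamiltonian on $\mathbb Z^d$

$$H=\sum_{|i-j|=1}|i\rangle\langle j|+\sum_iV_i|i\rangle\langle i| . \tag{1}$$

The $V_i$ are independent, with a common density $\rho$ that is bounded and almost everywhere continuous. Box, Gaussian and Lorentzian distributions of any width are included. Angular brackets denote the configurational average, and $\langle\cdot\rangle_i$ the average over $V_i$ alone.

We write $G=(H-E-i\eta)^{-1}$ and $s=2\eta=-i\omega$. A dot stands for $\eta\partial_\eta=s\partial_s$. The matrix $G$ is symmetric, and the Ward identity defines a stochastic matrix $\Pi$:

$$a_i=\operatorname{Im}G_{ii}=\eta\sum_j|G_{ij}|^2,\qquad \Pi_{ij}=\eta|G_{ij}|^2/a_i . \tag{2}$$

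Since $\dot G=i\eta G^2$ and $\|\eta G\|\le1$, we have $|\dot a_i|\le a_i$ and $|\ddot a_i|\le3a_i$. For the same reason $\sum_j|\dot\Pi_{ij}|$ and $\sum_j|\ddot\Pi_{ij}|$ are bounded by absolute constants.

Let $n_s=\langle a_0\rangle/\pi$. It tends to the density of states $n$ for almost every $E$. The average weighted with the local density of states is $\langle Y\rangle_a=\langle a_0Y\rangle/\langle a_0\rangle$.

The electron-hole correlation function

$$\Phi(q,s)=\sum_je^{iq\cdot j}\langle G_{0j}(E+is/2)\,G_{j0}(E-is/2)\rangle \tag{3}$$

is analytic for $\operatorname{Re}s>0$. For real $s$ we define the local propagator $X$, its real mean $\varphi$, and the diffusion function $D$ by

$$X=\sum_j\Pi_{0j}e^{iq\cdot j},\qquad \varphi=\langle X\rangle_a=\frac{s\Phi}{2\pi n_s}=\frac{s}{s+D(q,s)q^2}. \tag{4}$$

Let $M(s)=\langle\sum_j\Pi_{0j}|j|^2\rangle_a$, and let $v=i[H,x_1]$ be the velocity. The identity $GvG=i[x_1,G]$ gives the known Einstein relation at $q=0$ for the Kubo-Greenwood conductivity,

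$$\sigma(s)=\frac{e^2}{\pi}\langle(v\operatorname{Im}G\,v\operatorname{Im}G)_{00}\rangle=e^2n_s\frac{sM(s)}{2d}=e^2n_sD(0,s). \tag{5}$$

The dependence of $G$ on one site energy is explicit:

$$G_{00}=\frac1{V_0-\Delta},\qquad G_{ij}=G^{(0)}_{ij}+g_iG_{00}g_j . \tag{6}$$

Here $G^{(0)}$ is the resolvent with the origin removed and $g_0=1$. None of $\Delta$, $g$, $G^{(0)}$ depends on $V_0$. With $b=\operatorname{Im}\Delta=\eta\|g\|^2$ and $\theta=\arg G_{00}\in(0,\pi)$ we have

$$a_0=b|G_{00}|^2=|\partial\theta/\partial V_0|,\qquad \Pi_{0j}=\eta|g_j|^2/b .$$

Hence $\Pi_{0j}$ is independent of $V_0$, and $\langle a_0\rangle_0\le\pi\|\rho\|_\infty$.

We now classify the energies. The Borel transform of a nonzero finite measure has finite nonzero boundary values almost everywhere. Thus for almost every $E$ all $G_{ij}(E+i0)$ exist almost surely, and they are nonzero for $|i-j|\le1$.

Suppose that $a_0>0$ at $\eta=0$. For a neighbor $j$, the phase of $G_{0j}=G_{00}g_j$ is strictly monotone in $V_0$, so $\operatorname{Im}G_{0j}\ne0$ almost surely. Positivity of $\operatorname{Im}G$ then gives $a_j>0$. By ergodicity, the boundary value of $a_0$ is either almost surely positive or almost surely zero. This leads to two classes.

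* We call $E$ *metallic* in the first case, after removing a null set specified in Appendix A. These energies form an essential support of the absolutely continuous spectrum. Here $a_0$ converges in mean, because $\langle a_0\rangle_0$ converges boundedly to its value at $\eta=0$. The derivative bounds then give $\langle|\dot a_0|\rangle\to0$.
* We call *any* $E$ *nonmetallic* if $a_0\to0$ in probability, $\liminf n_s>0$, and $\rho$ is continuous at $E$. Boundary values need not exist, so a mobility edge may belong to this class.

Together the two classes carry the full weight of the density of states.

Our first result is the following. *At every metallic or nonmetallic energy, uniformly in $q$ as $s\to0$,*

$$\dot\varphi=\varphi-\langle|X|^2\rangle_a+o(1). \tag{7}$$

With $\operatorname{Var}X=\langle|X-\varphi|^2\rangle_a$, this reads

$$\varphi^2q^2\,\frac{\partial D(q,s)}{\partial s}=\operatorname{Var}X+o(1) \tag{8}$$

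wherever $D$ is defined.

The second result concerns the metal. Let $u_j=e^{iq\cdot j}$. *At every metallic energy, uniformly in $q$,*

$$\big\langle\,\big|[(\dot\Pi-\Pi+\Pi^2)u]_0\big|^2\big\rangle_a\to0 . \tag{9}$$

*Moreover, every sequence $(q_m,s_m)$ with $s_m\to0$ has a subsequence along which*

$$s_m\Phi(q_m,ts_m)\to2\pi n\int_{[0,\infty]}\frac{\nu(d\lambda)}{t+\lambda}, \tag{10}$$

*locally uniformly in $\operatorname{Re}t>0$, where $\nu$ is a probability measure.*

A classical master equation $\partial_tp=-Lp$ has the propagator $\Pi=s(s+L)^{-1}$. The relation $\dot\Pi=\Pi-\Pi^2$ says that $L$ does not depend on frequency. Equation (9) is therefore the resolvent form of a master equation without memory.

## III. Frequency dependence of the diffusion function

By a *field* of momentum $q$ we mean a bounded random function $f_j(V)=e^{iq\cdot j}f_0(T_jV)$, where $T_j$ translates the potential. Translation invariance and the symmetry of $a_i\Pi_{ij}$ make $\Pi$ a self-adjoint contraction for the product

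$$(f,h)=\langle a_0\bar f_0h_0\rangle .$$

A bounded random operator $A$ is *covariant* if $A_{i+k,j+k}(V)=A_{ij}(T_kV)$. On such operators $\tau(A)=\langle A_{00}\rangle$ is a trace.

For two fields of equal momentum, regarded as diagonal matrices, we put

$$J=-2i\eta^2G\bar fG^*hG,\qquad R(f,h)=\langle J_{00}\rangle-(\Pi f,\Pi h). \tag{11}$$

The operator $\bar fG^*h$ is covariant. Cyclicity of $\tau$ gives

$$\Big\langle\sum_j\bar f_0h_j\,i\eta^2(G^2)_{0j}\bar G_{0j}\Big\rangle=-\tfrac12\langle J_{00}\rangle .$$

Differentiating $a_0\Pi_{0j}=\eta|G_{0j}|^2$, we obtain the exact identity

$$(f,[\dot\Pi-\Pi+\Pi^2]h)=-\langle\dot a_0\bar f_0(\Pi h)_0\rangle-\tfrac12\big[R(f,h)+\overline{R(\bar f,\bar h)}\big]. \tag{12}$$

Next we insert Eq. (6) into the three resolvents of $J_{00}$ and use $2ib\bar G_{00}=1-\bar G_{00}/G_{00}$. The result is

$$J_{00}=a_0\overline{(\Pi f)_0}(\Pi h)_0+\beta\,a_0e^{2i\theta}, \tag{13}$$

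$$\beta=-\frac{2i\eta^2}{b}\sum_{ij}g_i\bar f_i\,\overline{G^{(0)}_{ij}}\,h_jg_j-\overline{(\Pi f)_0}(\Pi h)_0 .$$

This holds for any bounded sequences $f,h$. Since $\|G^{(0)}\|\le1/\eta$, we have $|\beta|\le3\|f\|_\infty\|h\|_\infty$. If $f$ and $h$ do not depend on $V_0$, neither does $\beta$.

For plane waves we can therefore average over $V_0$ explicitly. Let $F(\Delta)=\int\rho(V)\,dV/(V-\Delta)$. Because $a_0e^{2i\theta}=bG_{00}^2$, we get $R(u,u)=\langle\beta\,bF'(\Delta)\rangle$.

Equation (12) with $f=h=u$ gives the derivative of $\langle a_0X\rangle$. With $f=h=1$ it gives that of $\langle a_0\rangle$. Together they yield, for all $E$, $q$ and $s$,

$$\big|\dot\varphi-\varphi+\langle|X|^2\rangle_a\big|\le\frac{6\,\langle b|F'(\Delta)|\rangle}{\pi n_s}. \tag{14}$$

We show that this bound vanishes at a nonmetallic energy. Given $\delta>0$, continuity at $E$ allows a splitting $\rho=\rho_1+\rho_2+\rho_3$, where $\rho_1$ is smooth with compact support and

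$$\int\frac{|\rho_2(V)|}{|V-E|^2}\,dV\le\delta,\qquad \|\rho_3\|_\infty\le\delta .$$

We split $F$ accordingly. The first part obeys

$$b|F_1'(\Delta)|\le\frac{C_\delta\, b}{1+|\Delta|^2}\le C_\delta\min\{1,(1+V_0^2)a_0\},$$

so its mean tends to zero. The third part obeys $b|F_3'|\le\pi\delta$.

For the second part we take the norm of row $0$ of $(H-E-i\eta)G=1$:

$$|V_0-E|\sqrt{a_0}\le\sqrt\eta+\sum_{|j|=1}\sqrt{a_j}.$$

At fixed $V_0=V$ we still have $\langle a_j\rangle_j\le\pi\|\rho\|_\infty$. Thus $\langle b/|V-\Delta|^2\rangle\le C/|V-E|^2$ for $\eta\le1$, and $\langle b|F_2'|\rangle\le C\delta$. Letting $\eta\to0$ and then $\delta\to0$ proves Eq. (7) at nonmetallic energies.

## IV. Master equation in the metallic phase

In a metal the bound (14) is not small. We show instead that $\beta$ averages to zero. All limits in this section are taken along an arbitrary sequence of pairs $(q,\eta)$ with $\eta\to0$, which gives uniformity in $q$.

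We need two properties of extended states. The first is proved in Appendix A. Let $w$ be a fixed bounded function of the potential with $\langle wa_0\rangle=0$ at $\eta=0$. Then for all uniformly bounded covariant operators $B$, which may depend on $\eta$,

$$\langle w\,\eta(GBG)_{00}\rangle\to0 . \tag{15}$$

To state the second property, let a prime denote replacement of $V_0$ by an independent copy. We call a uniformly bounded sequence of fields *stable* if, for every $k\ge1$,

$$\sum_i(\Pi^k)_{0i}|f_i-f_i'|\to0\quad\text{in probability}.$$

Appendix B shows that $\dot\Pi u$ and all $\Pi^lu$, $l\ge0$, are stable.

Let $f,h$ be stable. By the Schwarz inequality, replacing $f$ by $f'$ changes $J_{00}$ by at most

$$2a_0\|h\|_\infty\,(\Pi|f-f'|^2)_0^{1/2}.$$

This vanishes in mean, since $a_0$ is uniformly integrable. The same is true for $h$ and for the first term of Eq. (13). Up to errors vanishing in mean, we may therefore evaluate the right-hand side of Eq. (13) with $f',h'$ and with the boundary values of $a_0$ and $\theta$. It then depends on $V_0$ only through these two boundary values.

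Put $\gamma=\langle a_0e^{2i\theta}\rangle_0/\langle a_0\rangle_0$. Since $\theta$ is strictly monotone in $V_0$, we have $|\gamma|<1$ almost surely. We choose the bounded function

$$w=\mathbf 1_{|\gamma|\le1-\delta}\;\frac{\gamma\,(e^{-2i\theta}-\bar\gamma)}{1-|\gamma|^2}.$$

It satisfies

$$\langle wa_0\rangle_0=0,\qquad \langle wa_0e^{2i\theta}\rangle_0=\mathbf 1_{|\gamma|\le1-\delta}\langle a_0e^{2i\theta}\rangle_0 .$$

Now apply Eq. (15) to $B=-2i\eta\bar fG^*h$. The first term of Eq. (13) drops out, and we find $\langle\mathbf 1_{|\gamma|\le1-\delta}\,\beta a_0e^{2i\theta}\rangle\to0$. As $\beta$ is bounded, letting $\delta\to0$ gives $R(f,h)\to0$. Equation (12) becomes

$$(f,[\dot\Pi-\Pi+\Pi^2]h)\to0 . \tag{16}$$

The choice $f=h=u$ proves Eq. (7). The choice $h=u$, $f=(\dot\Pi-\Pi+\Pi^2)u$ proves Eq. (9).

To obtain Eq. (10) we introduce the moments $\psi_l=(u,\Pi^lu)$. We differentiate each factor $\Pi$ and use Eq. (16) with $f=\Pi^ku$ and $h=\Pi^{l-1-k}u$. This gives the hierarchy

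$$\dot\psi_l=l(\psi_l-\psi_{l+1})+o(1). \tag{17}$$

Set $s=ts_m$. Each $\psi_l$ is bounded and equicontinuous in $\ln t$, so along a subsequence they all converge. We may also assume that the spectral measures of $\Pi$ in the vector $u$ at $t=1$ converge. Their limit $\mu$ is a positive measure on $[-1,1]$ of mass $\pi n$.

The Schwarz inequality gives $|s_m\Phi(q_m,ts_m)|\le2\pi\|\rho\|_\infty/\operatorname{Re}t$. By Vitali's theorem, $s_m\Phi/2$ converges to a function $y(t)$ analytic in $\operatorname{Re}t>0$. For real $t$ it equals $\psi_1/t$.

In the limit, Eq. (17) reads $\partial_t(\psi_l/t^l)=-l\psi_{l+1}/t^{l+1}$. It fixes all Taylor coefficients of $y$ at $t=1$:

$$y(t)=\sum_{l\ge0}(1-t)^l\int p^{l+1}\mu(dp)=\int\frac{\mu(dp)}{t+(1-p)/p}.$$

The last expression continues to nonreal $t$. Any weight at $p<0$ would, by Stieltjes inversion, make it singular somewhere on $t\ge2$, where $y$ is analytic. Hence $\mu$ is carried by $[0,1]$. The substitution $\lambda=(1-p)/p$ gives Eq. (10).

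## V. Diffusion pole and Einstein relation

We can now state exactly when the conclusion of Ref. [2] holds. *Let $E$ be metallic or nonmetallic, with $n_s\to n$ and $\sigma(s)\to\sigma<\infty$. Then the diffusion pole*

$$\varphi(\sqrt s\,k,s)\to\frac1{1+Dk^2},\qquad D=\frac{\sigma}{e^2n}, \tag{18}$$

*holds for all $k$ if and only if both of the following conditions hold:*

1. *$\operatorname{Var}X(\sqrt s\,k,s)\to0$ for all $k$.*
2. *The variable $s|j|^2$ is uniformly integrable under the distributions $\langle\Pi_{0j}\rangle_a$ as $s\to0$.*

Assume Eq. (18). Then $\varphi(\sqrt s\,k,ts)\to t/(t+Dk^2)$. The first derivatives converge too, because $\ddot\varphi$ is bounded. The limit obeys $\dot\varphi=\varphi-\varphi^2$, so Eq. (7) gives condition 1. Further, $\sqrt s\,j$ converges in distribution. By Eq. (5) its second moment converges to that of the limit, which is $2dD$. This is condition 2.

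Conversely, by condition 1 and Eq. (7), every limit point of $\varphi(\sqrt s\,k,ts)$ is a bounded solution of $\dot\varphi=\varphi-\varphi^2$ on $t>0$. It thus equals $t/(t+\Gamma)$ with $\Gamma\in[0,\infty]$. Condition 2 makes the second-order expansion of the characteristic function uniform in $s$. Applied at frequency $ts$ and reduced momentum $k/\sqrt t$, it gives $t(1-\varphi)\to Dk^2$ as $t\to\infty$. Hence $\Gamma=Dk^2$, which completes the proof.

In particular, a diffusion pole cannot be produced by configurational averaging alone. If the averaged function has it, the unaveraged propagator $X$ converges to the same expression in weighted mean square.

In a metal, Eq. (10) also describes the alternatives to Eq. (18). Suppose that $\sigma(s)$ is bounded and that $\varphi(\sqrt s\,k,s)$ has a limit for all $k$ along some direction. Taking $|q_m|=\sqrt{s_m}$ and $t=k^{-2}$ shows that

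$$\lim_{s\to0}\varphi(\sqrt s\,k,s)=\int\frac{\nu(dD)}{1+Dk^2}. \tag{19}$$

Any diffusive scaling limit is therefore a mixture of diffusion poles. Its diffusion function tends to the harmonic mean of $\nu$ in the static regime $k\to\infty$, and to the arithmetic mean in the homogeneous regime $k\to0$. Jensen's inequality and the bound $1-\varphi\le q^2M/2d$ give

$$D_{\rm stat}=\Big[\int\frac{\nu(dD)}D\Big]^{-1}\le D_{\rm hom}=\int D\,\nu(dD)\le\liminf_{s\to0}\frac{\sigma(s)}{e^2n}. \tag{20}$$

The two limits of the scaling function agree exactly when $\nu$ is a point mass.

Finally we turn to the density response at temperature $T>0$. Let $P$ be the spectral resolution of $H$ and $f_T$ the Fermi function. Then $m_q=\tau[P(dE_1)uP(dE_2)\bar u]$ is a symmetric probability measure. With $\chi(q,0)$ the isothermal susceptibility, the Kubo formula gives

$$\begin{aligned}\chi(q,0)-\chi(q,is)&=\int dm_q\,\frac{f_T(E_1)-f_T(E_2)}{E_2-E_1}\,\frac{s^2}{s^2+(E_1-E_2)^2}\\&=-\frac s{2\pi}\int dE\,f_T'(E)\,\Phi(q,s)+O(\sqrt s).\end{aligned} \tag{21}$$

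To check the second equality, replace both thermal weights by $-f_T'(E_1)$. The two integrals then coincide. The replacement costs $O(s)$ in the first line and, by the Schwarz inequality, $O(\sqrt s)$ in the second.

The Fick function $D_T$ of Ref. [2] is defined by equating the left-hand side to $\chi(q,0)\,s/(s+D_Tq^2)$. By dominated convergence it obeys Eq. (8) as $q,s\to0$, with the variance taken over thermally weighted energies as well as samples. The error in Eq. (21) stays $o(1)$ under $s\partial_s$, because the second derivatives are bounded.

Suppose now that $H$ has some point spectrum, as it does near the band edges for box disorder [9]. Let $P_\alpha$ be the eigenprojections. As $s\to0$, the first line of Eq. (21) tends to

$$-\Big\langle\sum_\alpha f_T'(E_\alpha)(P_\alpha uP_\alpha)_{00}\Big\rangle .$$

This is continuous in $q$ and positive at $q=0$. Consequently $D_T(q,0)=0$ for all small $q\ne0$. The commutativity of limits asserted in Ref. [2] thus fails at every $T>0$ whenever such a system conducts.

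## VI. Mobility edge: An exact amplitude ratio

Equation (7) also applies where there is no diffusion pole. We introduce the mean-square displacement of the center of mass,

$$M_c(s)=\Big\langle\Big|\sum_j\Pi_{0j}\,j\Big|^2\Big\rangle_a .$$

*Let $E$ be metallic or nonmetallic. Assume that $M(ts)/M(s)\to t^{-2/z}$ for some $z\in(0,\infty]$, and that $|j|^2/M(s)$ is uniformly integrable. Then*

$$\lim_{s\to0}\frac{M_c(s)}{M(s)}=\frac12-\frac1z . \tag{22}$$

To prove this, take $|q|=k/\sqrt{M(s)}$ and frequency $ts$ with $1\le t\le t_1$. Note that $|X|^2=\sum_{ij}\Pi_{0i}\Pi_{0j}\cos q\cdot(i-j)$. Cubic symmetry and uniform integrability give, uniformly for small $s$,

$$\varphi=1-\frac{k^2M(ts)}{2dM(s)}+o(k^2),\qquad \langle|X|^2\rangle_a=1-\frac{k^2[M(ts)-M_c(ts)]}{dM(s)}+o(k^2).$$

We integrate Eq. (7) over $\ln t$, let $s\to0$, and then let $k\to0$:

$$1-t_1^{-2/z}=\lim_{s\to0}\int_1^{t_1}\frac{dt}t\,t^{-2/z}\Big[1-\frac{2M_c(ts)}{M(ts)}\Big].$$

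The ratio $M_c/M$ is equicontinuous in $\ln s$. Indeed, after truncation to $|j|^2\le KM(s)$ it is Lipschitz by the derivative bounds of Sec. II, and the truncation error is uniformly small for large $K$. Letting $t_1\to1$ proves Eq. (22).

For ordinary diffusion, $z=2$ and the center of mass stays at rest on the scale of the packet. For an insulator, $z=\infty$ and the ratio is $1/2$. This value has a simple check. In a single localized eigenstate the initial and final positions are independent draws from $|\psi|^2$, so their mean-square distance is twice the mean-square distance to the center.

At the mobility edge, scaling theory gives $z=d$, in agreement with numerical work for $d=3$ [10]. The typical local density of states is expected to vanish there while its mean stays positive. Under these assumptions and the stated integrability condition,

$$M_c/M\to\frac{d-2}{2d},$$

which equals $1/6$ in three dimensions. The assumptions about the critical point are not proved here.

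## VII. Discussion and conclusions

Ward identities relate density and current responses but do not determine the frequency dependence of the diffusion function. Equation (8) supplies this information for the Anderson model with time-reversal symmetry. The diffusion function decreases with decreasing frequency, up to the stated error, at a rate set by the fluctuations of the local propagator. In the metallic phase the master equation (9) and the representation (10) hold as well. Equations (7)–(10) need neither weak disorder nor convergence of a perturbation series.

We have not proved that the conductivity has a positive limit, or that the two conditions for Eq. (18) hold, throughout the metallic phase. Our error terms come without a rate and cannot be summed over an unbounded number of frequency scales. In its weak-disorder interval, Ref. [7] obtains such rates and reaches a stronger conclusion. Elsewhere, once the static conductivity exists, the diffusion pole with the Einstein constant is now equivalent to self-averaging together with a tail condition. Discrete distributions such as the binary alloy are not covered.

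## Appendix A: Averaging on the energy shell

We prove Eq. (15). Let $w$ be real and bounded, let $W=\operatorname{diag}w(T_jV)$, and write $\|A\|_2^2=\tau(A^*A)$. By the mean ergodic theorem, the averages

$$W_L=\frac1L\int_0^Le^{itH}We^{-itH}dt$$

converge in $\|\cdot\|_2$ to a bounded self-adjoint covariant operator $A$ commuting with $H$. We first show that $A$ is a function of $H$ on the absolutely continuous subspace.

Put $\phi_j^+=\sqrt\eta\,G|j\rangle$ and $\phi_j^-=\sqrt\eta\,G^*|j\rangle$. For either sign, $\langle\phi_i^\pm|A|\phi_j^\pm\rangle=(A\operatorname{Im}G)_{ij}$. This Poisson integral has a limit $\mathcal A_{ij}$ for almost every $(E,V)$. With $\xi=V_0'-V_0$, the resolvent identity gives

$$\phi_j^+=\phi_j'^{+}+\xi G_{0j}\,\phi_0'^{+}, \tag{A1}$$

and the same relation with $\bar G_{0j}$ for $\phi^-$.

We claim that $\|(A-A')\phi_j^\pm\|\to0$ in measure in $(E,V)$ on bounded energy intervals. Approximate $A$ in $\|\cdot\|_2$ by a covariant finite-range operator $A_1$ whose entries are bounded functions of finitely many potentials. Cyclicity gives

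$$\int dE\,\langle\|(A-A_1)\phi_j^\pm\|^2\rangle=\pi\|A-A_1\|_2^2 .$$

The same holds with primes on all quantities. Equation (A1), whose coefficients converge, transfers that estimate to $(A'-A_1')\phi_j^\pm$. Finally, $A_1-A_1'$ has finitely many nonzero entries, and each component of $\phi_j^\pm$ tends to zero. This proves the claim.

Let $E$ be such that $a_0>0$ at $\eta=0$. Define $c_i=\mathcal A_{ii}/a_i$ and $Z'=\mathcal A'_{0j}-c_0'\operatorname{Im}G'_{0j}$. We evaluate $\mathcal A_{0j}-c_0'\operatorname{Im}G_{0j}$ using the claim and Eq. (A1). The upper sign gives $(1+\xi\bar G_{00})Z'$, and the lower sign gives $(1+\xi G_{00})Z'$. Since $\xi a_0\ne0$ almost surely, $Z'=0$.

The primed configuration has the original distribution. Hence $\mathcal A_{ij}=c_i\operatorname{Im}G_{ij}$, and by self-adjointness also $\mathcal A_{ij}=c_j\operatorname{Im}G_{ij}$. For neighbors $\operatorname{Im}G_{ij}\ne0$, as shown in Sec. II. So $c_i$ is independent of $i$, and by ergodicity it is a nonrandom bounded function $c(E)$. We set $c=0$ at the remaining energies. Then $A-c(H)$ annihilates the absolutely continuous subspace.

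Now let $J=\eta GBG$. For covariant $Y$ the Schwarz inequality gives

$$|\tau(YJ)|^2\le\|B\|^2\langle a_0\rangle\,\tau(Y^*Y\operatorname{Im}G). \tag{A2}$$

We split $W-c(E)$ into four terms.

1. For $Y=W-W_L$ we move the time evolution onto $J$ and use $\|(e^{it(H-E)}-1)G\|\le|t|$. This gives $\tau(YJ)=O(L\sqrt\eta)$.
2. For $Y=W_L-A$, the last factor in Eq. (A2) has a limit for almost every $E$. The energy integral of this limit is at most $\pi\|Y\|_2^2$. Along a sequence $L\to\infty$ for which these numbers are summable, the limit tends to zero for almost every $E$.
3. For $Y=A-c(H)$, the quantity $(Y^*Y\operatorname{Im}G)_{00}$ is the Poisson integral of a singular measure. It tends to zero almost everywhere. It is dominated by $\|Y\|^2a_0$, so its mean vanishes for almost every energy at which $a_0>0$.
4. For $Y=c(H)-c(E)$, the bound (A2) vanishes at Lebesgue points of $c$, because the density of states is bounded.

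Thus $\tau(WJ)-c(E)\tau(J)\to0$ outside a null set of energies that does not depend on $B$. The unitary choice $B=G^{-1}G^*$ gives $J=\operatorname{Im}G$ and identifies $c(E)=\langle wa_0\rangle/\langle a_0\rangle$.

We apply this to the countable family of rational step functions of finitely many potentials. The union of the exceptional sets is the null set removed in Sec. II. Any bounded real $w$ is a limit in probability of uniformly bounded members of this family. Since $|J_{00}|\le\|B\|a_0$ and $a_0$ is uniformly integrable, the result extends to $w$. Complex $w$ follow by linearity, which proves Eq. (15).

## Appendix B: Stability under a change of one site energy

Let $E$ be metallic and put $r_{ji}=|G_{ji}|^2/a_i$. By Eq. (6) applied at site $i$, this ratio does not depend on $V_i$. For $\delta>0$ define

$$\epsilon_j(\delta)=\sum_i\Pi_{ji}\mathbf 1_{r_{ji}>\delta}.$$

We first prove that

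$$\langle a_0\epsilon_0(\delta)\rangle=\eta\sum_i\langle r_{0i}\,a_i\mathbf 1_{r_{0i}>\delta}\rangle\to0 . \tag{B1}$$

Fix $\kappa>0$. By translation invariance, the sites with $\langle a_i\rangle_i<\kappa$ contribute at most $\langle a_0\mathbf 1_{\langle a_0\rangle_0<\kappa}\rangle\le\kappa$.

For the other sites we vary $V_i$. Then $G_{00}$ moves on a circle of diameter $r_{0i}$, with polar angle $2\arg G_{ii}$ up to a constant. Moreover, $a_i\,dV_i=|d\arg G_{ii}|$. If $r_{0i}>\delta$, $\varepsilon\le\delta/4$, and $\zeta$ is independent of $V_i$, it follows that

$$\langle a_i\mathbf 1_{|G_{00}-\zeta|<\varepsilon}\rangle_i\le\pi\|\rho\|_\infty\,\varepsilon/\delta .$$

Choose $\varepsilon$ so that the right-hand side is at most $\kappa/2$. Then $\langle a_i\rangle_i\le2\langle a_i\mathbf 1_{|G_{00}-\zeta|\ge\varepsilon}\rangle_i$.

Let $\zeta$ depend only on the potentials in a finite box $\Lambda$. Summing over $i\notin\Lambda$ gives

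$$\langle a_0\epsilon_0(\delta)\rangle\le\kappa+\sum_{i\in\Lambda}\langle\eta|G_{0i}|^2\rangle+2\langle a_0\mathbf 1_{|G_{00}-\zeta|\ge\varepsilon}\rangle .$$

The finite sum vanishes as $\eta\to0$, since its terms tend to zero almost surely and are dominated by $a_0$. The last term becomes arbitrarily small when $\zeta$ approximates $G_{00}(E+i0)$ in probability. Letting $\kappa\to0$ proves Eq. (B1).

Next let $S$ be any random set of sites for which $N=\eta\sum_{i\in S}a_i$ is bounded in probability. Since $\Pi_{ji}=\eta r_{ji}a_i/a_j$, we have

$$\sum_{i\in S}\Pi_{ji}\le\epsilon_j(\delta)+\mathbf 1_{a_j<\sqrt\delta}+\sqrt\delta\,N .$$

We sum over $j$ with the weights $(\Pi^{k-1})_{0j}$. For the first two terms we use $(1,\Pi^{k-1}Y)=(1,Y)$, which holds for fields $Y$ of zero momentum. Letting $\eta\to0$ and then $\delta\to0$, and recalling that $a_0$ has a positive limit, we obtain

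$$\sum_{i\in S}(\Pi^k)_{0i}\to0\quad\text{in probability},\qquad k\ge1. \tag{B2}$$

Row $i$ of $\Pi$ consists of the squared moduli of the components of the unit vector $\phi_i^+/\sqrt{a_i}$. Equation (A1) therefore gives

$$d_i:=\sum_j|\Pi_{ij}-\Pi'_{ij}|\le\min\big\{2,\;4|\xi|\sqrt{a_0'\,r_{0i}}\big\}.$$

The set $S=\{i:r_{0i}>\delta\}$ has $N\le a_0/\delta$. By Eq. (B2), $(\Pi^kd)_0\to0$ in probability. Since

$$|(\Pi f)_i-(\Pi f)_i'|\le\|f\|_\infty d_i+(\Pi|f-f'|)_i ,$$

the operator $\Pi$ preserves stability. The plane wave is stable, and hence so are all $\Pi^lu$.

The same argument shows that $\Pi(e^\varepsilon\eta)u$ is stable for fixed $\varepsilon>0$. Indeed, the $a_i$ at the two frequencies differ by at most a factor $e^\varepsilon$, so Eq. (B2) still applies. Finally, $\dot\Pi u$ differs from $[\Pi(e^\varepsilon\eta)u-\Pi(\eta)u]/\varepsilon$ by $O(\varepsilon)$, uniformly in the site and the sample. Hence $\dot\Pi u$ is stable as well.
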